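# THE BOUND STATE OF TWO DIRECTED POLYMERS AND THE UPPER CRITICAL DIMENSION OF THE KPZ EQUATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lässig and Kinzelbach obtained the bound $d_>\le4$ on the upper critical dimension of Kardar-Parisi-Zhang growth by comparing two power laws for the size $\xi_\perp$ of a pair of directed polymers with contact attraction $u$. We treat this pair problem rigorously. Their bound state exists, but neither power law holds. In every dimension and throughout the strong-coupling phase, $\xi_\perp\asymp(u\,p_u)^{-1/2}$, where $p_u$ is fixed by the moments of a single polymer. In terms of exponents, this is $u^{-\zeta}$ rather than $u^{-\zeta/(1-\omega)}$. At the roughening transition of the lattice model, the size of the pair exceeds every power of $1/u$. The comparison therefore places no restriction on $d_>$.

---

The Kardar-Parisi-Zhang equation [1]

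$$\partial_t h=\nu\nabla^2h+\tfrac{\lambda}{2}(\nabla h)^2+\eta \tag{1}$$

describes a $d$-dimensional surface growing under short-ranged noise. The height is proportional to the free energy of a directed polymer in a random potential. At strong coupling, a polymer of length $t$ is expected to wander over a distance $t^\zeta$, with free energy fluctuations $t^\omega$ and $\omega=2\zeta-1$. For $d\ge3$, a roughening transition separates this phase from a diffusive one.

A central question is whether $\omega$ vanishes above some dimension $d_>$. Lässig and Kinzelbach [2] considered two polymers in the same potential with a weak attraction $u$. They argued that the pair is bound at and below the roughening temperature, with localization lengths

$$\xi_\perp\sim u^{-\zeta/(1-\omega)}\quad(\beta>\beta_c),\qquad \xi_\perp\sim u^{-1/(d-2)}\quad(\beta=\beta_c). \tag{2}$$

Requiring the first length to be the smaller gives $\omega\le(4-d)/d$, and hence $d_>\le4$.

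Here we replace (2) by theorems. At strong coupling we obtain matching upper and lower bounds without any scaling hypothesis. The results remove the basis of the bound $d_>\le4$. They do not determine $d_>$ itself.

The pair problem goes back to Mézard [3], and the exponents (2) were also obtained by renormalization [4]. Simulations [5] and recent heuristic inequalities [6] contradict $d_>\le4$ without solving the pair problem. The closest rigorous work concerns lines without mutual forces. Li, Sun, Wei and Zhang [7] proved that their overlap is extensive throughout the strong-coupling phase. Lacoin [8] showed that the transition is of infinite order, and Junk and Lacoin [9] obtained stretched exponential bounds. Our critical result is a reduction to [9]. The strong-coupling result, which is the main one, is independent of it.

We regularize (1) in a way that preserves Galilei invariance. The line $X_0,X_1,\dots$ has standard Gaussian steps in $\mathbb R^d$. Let $w_j$ be independent spatial white noises. Let $\varphi\ge0$ be smooth, radial and supported in $|x|\le1/2$, with $\int\varphi^2=1$. Put

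$$\eta_j=\varphi*w_j,\qquad R=\varphi*\varphi,\qquad b=\beta^2,\qquad V_j=\beta\eta_j-b/2 .$$

Then $0\le R\le1$, and $R(x)=0$ for $|x|\ge1$.

A path from $(k,x)$ to $(l,y)$ has Boltzmann factor $\exp\sum_{k<j<l}V_j(X_j)$. We write the total weight of these paths as

$$K_{k,l}(x,y)=G_{l-k}(y-x)\,e^{F_{k,l}(x,y)},$$

where $G$ is the heat kernel. With $F_n=F_{0,n}(0,0)$ and $\mathbb E$ the disorder average, define

$$f(b)=\lim_n\frac{\mathbb EF_n}{n},\qquad \Gamma_n(p)=\log\mathbb E\,e^{p(F_n-\mathbb EF_n)},\qquad \gamma(p)=\lim_n\frac{\Gamma_n(p)}n\quad(p\ge0).$$

The strong-coupling phase $\beta>\beta_c$ is the region $f<0$. The function $\gamma$ is convex, with $\gamma(0)=0$ and $\gamma(1)=|f|$. For $0<u<|f|$ there is thus a unique $p_u\in(0,1)$ with

$$\gamma(p_u)=u .$$

Now let two lines $X,X'$ run from $(0,0)$ to $(t,0)$ with the additional weight $e^{uL}$, where $L=\sum_{0<j<t}R(X_j-X_j')$. Thermal averages are denoted by $\langle\cdot\rangle_u$. The tail of the averaged pair distribution is

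$$P_t(r)=\frac1t\sum_{j=1}^t\mathbb E\big\langle \mathbf 1\{|X_j-X_j'|>r\}\big\rangle_u .$$

As in [2], $\xi_\perp$ is its exponential decay length in the limit $t\to\infty$.

**Theorem 1.** *Let $d\ge1$ and $\beta>\beta_c$. There are $c,C,u_0>0$ such that, for $0<u\le u_0$ and $r\ge r_0(u)$,*

$$e^{-Cr\sqrt{up_u}}\le\liminf_{t\to\infty}P_t(r)\le\sup_tP_t(r)\le e^{-cr\sqrt{up_u}} . \tag{3}$$

With the usual replica identification $\gamma(p)\sim p^{1/\omega}$ [10], this says

$$\xi_\perp\asymp(u\,p_u)^{-1/2}\sim u^{-\zeta}.$$

Even without that identification, Eq. (6) below gives $\sqrt{2u/b}\le p_u\le1$. Hence $cu^{-1/2}\le\xi_\perp\le Cu^{-3/4}$ in all dimensions. This already excludes the laws $u^{-1}$ for $d=1$ and $u^{-0.82}$ for $d=2$ that follow from (2).

The two-valley picture [3,11] explains the discrepancy heuristically. Let two valleys of length $n$ have weights $a_1,a_2$ and internal overlap $qn$. Keeping the lines together has weight $(a_1^2+a_2^2)e^{qun}$, while splitting them has weight $2a_1a_2\le a_1^2+a_2^2$. Attraction therefore suppresses splitting once $un\gtrsim1$. The condition $|u|n\gtrsim n^\omega$ behind (2) applies to repulsion, which must force a line into the worse valley.

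At the transition we use the regularization of [9]. The lines are simple random walks on $\mathbb Z^d$ that start at the origin and have free ends. The $\eta_j(x)$ are independent standard Gaussians, $R(x)=\mathbf 1\{x=0\}$, and time sums include $j=t$. The binding free energy is $g(u)=\limsup_t t^{-1}\mathbb E\log\langle e^{uL}\rangle_0$.

**Theorem 2.** *In the lattice model with $d\ge3$, $g(u)>0$ for all $u>0$ if and only if $\beta\ge\beta_c$. For $\beta<\beta_c$, the binding threshold lies between $\frac2d(\beta_c^2-\beta^2)$ and $\beta_c^2-\beta^2$. At $\beta_c$, for small $u$,*

$$e^{-C|\log u|^3/u}\le g(u)\le e^{-c(u|\log u|)^{-1/3}}, \tag{4}$$

$$\liminf_{t\to\infty}P_t(r)\ge\tfrac12\qquad\text{for } r\le e^{c(u|\log u|)^{-1/3}} . \tag{5}$$

The critical pair is thus larger than any power of $1/u$, and comparing it with a power law cannot constrain $\omega$. We now give the proofs. The constants $c,C$ do not depend on $u$, but "large", "exponentially small" and $o(\cdot)$ refer to fixed $u$.

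### *(a) Strong coupling phase*

**1. A single line.** Shifting each $\eta_j$ by a deterministic vector preserves the law of the disorder. By this *shear invariance*, $F_{k,l}(x,y)$ has the law of $F_{l-k}$.

As a function of the white noise, $F_n$ is increasing, convex and $\beta\sqrt n$-Lipschitz. Jensen's inequality and Gaussian concentration give

$$-bn/2\le\mathbb EF_n\le0,\qquad 0\le\Gamma_n(p)\le bp^2n/2 . \tag{6}$$

We use Chen's theorem [12]: if $Y$ is a convex function of a standard Gaussian vector and has finite exponential moments, then

$$\Phi(p)=p^{-1}\log\mathbb Ee^{pY},\quad\text{with }\Phi(0)=\mathbb EY,\quad\text{is convex on }\mathbb R. \tag{7}$$

It extends to Lipschitz functions of white noise by conditioning on finitely many coordinates. In particular, for $p>0$, the ratio $\Gamma_n(p)/p^2$ is nondecreasing and $\Gamma_n(-p)\le\Gamma_n(p)$.

*Wandering.* Let $\tilde X$ be one coordinate of the deviation of a line of length $n$ from its chord, at a given time. Without disorder it has variance $\sigma^2\le n/4$. By shear invariance,

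$$\langle e^{q\tilde X}\rangle_0=e^{q^2\sigma^2/2+F^*-F},$$

where $F$ and $F^*$ both have the law of $F_n$. For $0<p\le1$, the thermal probability of $\tilde X\ge\ell$ is at most $(e^{-q\ell}\langle e^{q\tilde X}\rangle_0)^{p/2}$. Taking $q=\ell/\sigma^2$ and applying Cauchy–Schwarz gives

$$\mathbb E\langle\mathbf 1\{|\tilde X|\ge\ell\}\rangle_0\le2\exp\big(\Gamma_n(p)-p\ell^2/n\big). \tag{8}$$

*Dependence on endpoints.* The endpoints enter only through the first and last Gaussian steps. Hence $F_{k,l}(x,y)+(|x|^2+|y|^2)/2$ is convex, also when the interior of the path is restricted to a fixed set. On a cube of bounded side, $F_{k,l}$ is therefore at most its maximum over the vertices plus $C$. It is at least twice its central value, minus that maximum, minus $C$.

Call a time window of length $n$ *regular* if the following hold for all its times and all positions within distance $n^2$ of the origin:

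- $|V_j|\le n^{3/4}$;
- the functions $F_{k,l}$, and $\log\langle e^{uL}\rangle_0$ for two lines between times $k$ and $l$, are $Cn^{3/4}$-Lipschitz in the endpoints.

For large $n$, regularity fails with probability at most $e^{-cn^{3/2}}$. The first condition is a standard Gaussian supremum bound. For the second, concentration gives $|F_{k,l}|\le n^{3/2}$ at all half-integer points within distance $3n^2$. The cube bounds extend this, up to a constant, to all points within $2n^2$. Convexity on balls of radius $n^{3/4}$ then bounds the gradient by $Cn^{3/4}$. The same argument applies to the pair free energy, which is within $un$ of the sum of two single-line free energies.

*Blocks.* Let $Q$ be the unit cube centered at the origin. Let $K^{\rm res}_{0,m}$ count only paths with $|X_j|\le m^2$, and put

$$S_m=\inf_{x\in Q}\log\int_QK^{\rm res}_{0,m}(x,y)\,e^{V_m(y)}\,dy .$$

The discarded paths have mean weight at most $e^{-cm^3}$. Together with the cube bounds and regularity, this gives $|S_m-F_m|\le Cm^{3/4}$ outside an event of probability $e^{-cm^{3/2}}$. By (6) and Cauchy–Schwarz,

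$$\log\mathbb Ee^{pS_m}\ge\log\mathbb Ee^{pF_m}-o(m), \tag{9}$$

uniformly for bounded $p\ge0$.

Concatenating blocks bounds the weight of a long line from below by the exponential of a sum of independent copies of $S_m$. With (9), this shows that $n^{-1}\log\mathbb Ee^{pF_n}$ converges. Letting $p\to0$ in (6) then shows that $f$ exists, and hence so does $\gamma$.

**2. The free energy decreases at a positive rate.** We claim that

$$f(b+u)\le f(b)-\kappa u\quad(0<u\le b),\qquad \kappa=e^{-4b}|f(b)|/b\in(0,\tfrac12]. \tag{10}$$

On the lattice, a negative slope is Proposition 3.1 of [7]. The Jensen step below is in the spirit of Junk's comparison inequality [13].

For a probability measure $\rho$ on $\mathbb R^d$, let

$$A(v)=-\mathbb E\log\int e^{\sqrt v\,\eta_1-v/2}\,d\rho .$$

Write $R_{ik}=R(x_i-x_k)$ for independent samples from the tilted measure. Gaussian integration by parts gives

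$$A'=\tfrac12\mathbb E\langle R_{12}\rangle,\qquad A''=\tfrac12\mathbb E\langle R_{12}(R_{12}-4R_{13}+3R_{34})\rangle .$$

Thus $|A''|\le4A'$, and $A(u)\ge\delta A(b)$ with $\delta=e^{-4b}u/b$.

We compare two ways of adding independent disorder $\eta'$. The first adds $\sqrt u\,\eta_j'-u/2$ at every time. The second adds $\beta\eta_j'-b/2$ independently at each time with probability $\delta$. Exchange them one time after another, taking for $\rho$ the thermal law of $X_j$ in all the remaining potentials. The inequality for $A$ shows that the first choice has the smaller mean $F_n$.

Suppose the second choice adds $N$ potentials. Up to a shear, it is a line of $n+N$ steps in which $N$ designated steps are held fixed. Releasing these steps can only increase the mean of the logarithm, by Jensen's inequality. Hence $f(b+u)\le(1+\delta)f(b)$, which is (10).

**3. Binding fails only with probability $e^{-cun}$.** For two lines from $(0,0)$ to $(n,0)$, small $u$ and large $n$, we show that

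$$\mathbb E\big[1/\langle e^{uL}\rangle_0\big]\le e^{-cun}. \tag{11}$$

Concentration applied separately to the one-line and two-line free energies would give only $e^{-cu^2n}$. We use instead a small rotation of the noise, a device employed for overlaps by Bates and Chatterjee [14].

Let $w'$ be an independent noise, with average $\mathbb E'$. Set

$$\beta'=\sqrt{b+u},\qquad \tilde w=(\beta w+\sqrt u\,w')/\beta',\qquad Y=F_n(\beta',\tilde w)-F_n(\beta,w).$$

Then $Y$ is convex in $w'$, with $\mathbb E'e^Y=1$ and $\mathbb E'e^{2Y}=\langle e^{uL}\rangle_0$. Eq. (7) at $p=0,1,2$ gives, for every $w$,

$$\log\langle e^{uL}\rangle_0\ge-2\,\mathbb E'Y . \tag{12}$$

Split $Y=Y_1+Y_2$, where

$$Y_1=F_n(\beta',\tilde w)-F_n(\beta',w),\qquad Y_2=F_n(\beta',w)-F_n(\beta,w).$$

The noise $\tilde w$ is a rotation of $w$ by an angle at most $\pi\sqrt u/(2\beta')$. Along a Gaussian rotation, position and velocity are independent. Integrating the gradient and using Jensen's inequality (Pisier's argument [15]) gives $\mathbb E\mathbb E'e^{qY_1}\le e^{2q^2un}$. Therefore $\mathbb E'Y_1\le\kappa u(n-1)/4$, except with probability $e^{-cun}$.

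For $Y_2$, fix $0<u_1\le b$ with $\beta_1=\sqrt{b+u_1}\le\beta(1+\kappa/2)$. By (10) and concentration,

$$F_n(\beta_1,w)-F_n(\beta,w)\le-\tfrac78\kappa u_1(n-1),$$

except with probability $e^{-cn}$. The function $F_n+\beta^2(n-1)/2$ is convex in $\beta$. For $u\le u_1$ we also have $(\beta'-\beta)/(\beta_1-\beta)\le(1+\kappa/4)u/u_1$. On the same event, therefore,

$$Y_2\le u(n-1)\Big[\big(1+\tfrac\kappa4\big)\big(\tfrac12-\tfrac78\kappa\big)-\tfrac12\Big]\le-\tfrac34\kappa u(n-1).$$

Outside the two exceptional events, (12) gives $\langle e^{uL}\rangle_0\ge e^{\kappa u(n-1)}$. Since $L\ge0$ always, (11) follows.

**4. Rare windows are rarely visited.** The pair chooses its position according to the disorder, so (8) and (11) cannot be applied directly at that position. We control this selection by an estimate of the greedy lattice animal type [16].

For a window $(k,k+n]$, let $\mathbf c_k\in\mathbb Z^{2d}$ consist of the lattice points nearest to $X_k$ and $X_{k+n}$. Suppose that variables $\theta_k(\mathbf c)\in[0,1]$ depend only on the noise in that window, and that $\mathbb E\theta_k(\mathbf c)\le\delta\le1$ for each deterministic $\mathbf c$. Then

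$$\frac1t\sum_k\mathbb E\langle\theta_k(\mathbf c_k)\rangle_u\le Cn\,\delta^{1/(2d+1)} . \tag{13}$$

To prove this, take $k$ in one residue class modulo $n$ and number the resulting disjoint windows by $j\ge1$. Set $\mathbf c_0=0$. Using $e^\theta\le1+2\theta$ and the triangle inequality, we have for $0<\mu\le1$

$$\exp\sum_j\big[\theta_j(\mathbf c_j)-\mu|\mathbf c_j-\mathbf c_{j-1}|_1\big]\le\sum_J\sum_{(\mathbf c'_j)_{j\in J}}\prod_{j\in J}2\theta_j(\mathbf c_j')\,e^{-\mu|\mathbf c'_j-\mathbf c'_{j^-}|_1}.$$

Here $J$ runs over sets of windows, $j^-$ is the predecessor of $j$ in $J$, and $\mathbf c'=0$ before the first element. The right side does not depend on the path, and its mean is at most $(1+2\delta(3/\mu)^{2d})^t$.

Next, $\sum_j|\mathbf c_j-\mathbf c_{j-1}|_1\le C(\Lambda+t)$, where $\Lambda=\sum_i|X_{i+1}-X_i|$. By Jensen's inequality,

$$\mathbb E\langle\Lambda\rangle_u\le ut+\log E_{\rm bridge}\,e^{\Lambda}-\mathbb EF_t\le Ct .$$

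Taking logarithms, each residue class contributes at most $Ct(\mu+\delta\mu^{-2d})$ to the sum over $k$. The choice $\mu=\delta^{1/(2d+1)}$ proves (13).

**5. The upper bound in (3).** A *bubble* is an interval $[k,k+n]$ with $|X-X'|\le1$ at its ends and $|X-X'|>1$ in between. It is *wide* if the separation exceeds $r$ somewhere. For $r\geq1$, every time counted in $P_t(r)$ lies in a wide bubble.

The interaction vanishes inside a bubble. Given the four endpoints, the probability of a wide bubble is therefore

$$\langle\mathbf 1\{\text{wide bubble}\}\rangle_0\big/\langle e^{uL}\rangle_0 .$$

Let $\theta_k(\mathbf c)$ be the supremum of this ratio over endpoints compatible with $\mathbf c$. By shear invariance we may take $\mathbf c=0$. Put

$$N=\big\lfloor r\sqrt{p_u/(25du)}\big\rfloor .$$

For $n>N$, bound the numerator by one. Regularity and (11) give $\mathbb E\theta\le e^{-cun}$ when $r$ is large.

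For $n\le N$, bound the denominator below by one. Some coordinate of one line must exceed $r/(2\sqrt d)$ in modulus at some time. By the cube bound and regularity in a window of length $N$, we may replace the endpoints by finitely many vertices, at a cost $e^{o(N)}$. Eq. (8), with $p=p_u$ and $\ell=r/(3\sqrt d)$, then gives

$$\mathbb E\theta\le\exp\Big(uN-\frac{p_ur^2}{9dN}+o(N)\Big)+e^{-cN^{3/2}}\le e^{-uN}.$$

A bubble contains at most $n$ times, so (13) yields

$$P_t(r)\le C\sum_nn^2e^{-cu\max(n,N)}\le e^{-c'r\sqrt{up_u}},$$

uniformly in $t$.

**6. The lower bound in (3).** We plant along the pair a favorable tube with a sideways break in the middle. Both lines follow the tube. They can cross the break early or late at the same cost, so they separate with appreciable probability.

*Parameters.* Put $s=u/p_u$ and

$$I=\max_{p\ge0}\,[ps-\gamma(p)] .$$

The bracket is positive for small $p$, by (6). It vanishes at $p_u$ and is negative beyond $p_u$, since $\gamma(p)/p^2$ is nondecreasing. The maximum is thus attained at some $p_*\in(0,p_u)$, and $I\le p_*s\le u$.

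Fix an integer $M\ge1/p_u$, and let $\epsilon=p_*s/(50M)$. By (9), we can fix $m_0$ so large that

$$\sup_{p\ge0}\big[p(f+s)-m_0^{-1}\log\mathbb Ee^{pS_{m_0}}\big]<I+\epsilon .$$

Here only $p\le2p_u$ matters, because the bracket is concave, zero at $0$ and negative at $2p_u$. Cramér's theorem then gives, for all large multiples $m$ of $m_0$,

$$\mathbb P\Big(\sum_{i\le m/m_0}S^{(i)}_{m_0}\ge(f+s)m\Big)\ge e^{-(I+\epsilon)m}. \tag{14}$$

Set $\tau=Mm$ and $D=\sqrt{2s}\,\tau$. Note that $sm\le u\tau$.

*The broken tube.* Take a window of length $n=20\tau$, and label its times by $(-10\tau,10\tau]$. Fix $\mathbf c\in\mathbb Z^{2d}$ and use sheared coordinates in which its chord is at rest at the origin. This changes the kinetic energy only by terms at the two ends of the window.

Let $a_j=0$ for $j\le0$ and $a_j=De_1$ for $j>0$. Resample $w_j$ within distance $m_0^2+1/2$ of $a_j$. The potential changes only in the tube $|x-a_j|\le m_0^2+1$. Hats denote the new environment, which has the same law as the old one. Divide the window into stretches of length $m$, and consider three events:

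- $\mathcal A$: the old window is regular, and $|F_{k,l}-f(l-k)|\le u\tau$.
- $\mathcal B$: in every stretch, the new blocks centered on the tube satisfy the event in (14).
- $\mathcal C$: the new window is regular, and $-u\tau\le\hat F_{k,l}-f(l-k)\le s(l-k)+4u\tau$.

The inequalities are required for all $-10\tau\le k<l\le10\tau$ and all endpoints within distance $n^2$.

By concentration and regularity, $\mathbb P(\mathcal A^c)$ is exponentially small in $\tau$. The event $\mathcal B$ is independent of the old noise, and $\mathbb P(\mathcal B)\ge e^{-40u\tau}$.

The probability $\mathbb P(\mathcal C^c\mid\mathcal B)$ is also exponentially small. Regularity survives the conditioning, so it suffices to check polynomially many grid endpoints, with an error $o(\tau)$. The lower inequality follows from concentration and the Harris–FKG inequality, since $\mathcal B$ is increasing. For the upper one, Chernoff's bound at $p_*$ gives

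$$\mathbb P\big(\hat F_{k,l}\ge(f+s)(l-k)+3sm\big)\le e^{-I(l-k)-3p_*sm+o(m)} .$$

Only the stretches that meet $(k,l)$ matter in the conditioning, and their probability is at least $e^{-(I+\epsilon)(l-k+2m)}$. The quotient is at most

$$e^{(2I+22M\epsilon-3p_*s)m+o(m)}\le e^{-p_*sm/2}.$$

Let $\mathcal A^*$ be the event that $\mathcal A$ holds and $\mathbb P(\mathcal C\mid\mathcal B,w)\ge1/2$. It depends only on the old noise in the window. By Markov's inequality, its complement has exponentially small probability.

*Three estimates on $\mathcal A\cap\mathcal B\cap\mathcal C$.* Switch off the interaction in the window, and remove the common factor $e^f$ per step. We suppress factors $e^{O(u\tau)}$. For large $\tau$ these have absolute constants, and they absorb the interaction, incomplete stretches, potentials at junctions and polynomial sums.

By Step 5, choose $r_1$ with $\sup_tP_t(r_1)\le1/8$. Let $\pi(\mathbf c)$ be the old thermal probability that the first line has endpoint cells $\mathbf c$ and that $|X-X'|\le r_1$ at both ends of the window. Let $Z$ be the old pair partition function. Say that a line *threads* the tube if its first visit $k_1$ and last visit $k_2$ satisfy $k_1<-\tau$ and $k_2>\tau$.

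(i) *Pairs in which some line does not thread have new weight at most $e^{31s\tau}Z$.* Decompose each line at its first and last visits. The outer pieces are unchanged, and the inner piece gains at most $e^{s(k_2-k_1)}$. We have $k_2-k_1\le11\tau$ for a line that does not thread, and $k_2-k_1\le20\tau$ for the other.

(ii) *Pairs in which both lines thread have new weight at least $e^{32s\tau}\pi(\mathbf c)Z$.* Start from the endpoints counted in $\pi(\mathbf c)$. Let each line follow the tube, cross the break during $[0,\tau]$, and return during $[9\tau,10\tau]$. It gains $18s\tau$ in the tube and pays $D^2/2\tau=s\tau$ for each of the two crossings.

By (i) and (ii), both lines thread with new thermal probability at least $e^{-O(u\tau)}\pi(\mathbf c)$.

(iii) *Early and late crossings both have maximal weight.* Condition on the first and last visits of a threading line. Decompose the piece between them at its last visit to the first half of the tube and its first visit to the second half, a time $\Delta$ apart. The connecting piece sees only the old potential. It forgoes the gain $s\Delta$ and pays kinetic energy, for a total loss

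$$s\Delta+\frac{(D-O(1))^2}{2\Delta}\ge2s\tau-O(1).$$

The whole piece therefore has weight at most $e^{s(k_2-k_1)-2s\tau}$. By $\mathcal B$ and $\mathcal C$, this weight is attained by following the tube and crossing during $[-\tau,0]$. It is also attained by crossing during $[0,\tau]$.

Given their outer pieces, the two lines are independent. Let the first cross early and the second late. The event

$$\mathcal W_{\mathbf c}=\{X_0\in De_1+Q,\ \ X'_{-\tau}\in Q,\ \ X'_0\in Q\}$$

thus has new thermal probability at least $e^{-O(u\tau)}\pi(\mathbf c)$.

*Summation.* Since the new environment has the original law,

$$\mathbb E\langle\mathbf 1_{\mathcal W_{\mathbf c}}\rangle_u\ge e^{-Cu\tau}\,\mathbb E\big[\pi(\mathbf c)\mathbf 1_{\mathcal A^*}\big].$$

The positions $X'_{-\tau}$ and $X_0'$ determine the chord up to a bounded error. Hence any pair of paths belongs to at most $C$ of the events $\mathcal W_{\mathbf c}$. Each of these events implies a separation greater than $D-2$.

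Now sum over $\mathbf c$ and average over the position of the window. By the choice of $r_1$, and by (13) with $\theta=1-\mathbf 1_{\mathcal A^*}$, the average of $\sum_{\mathbf c}\mathbb E[\pi(\mathbf c)\mathbf 1_{\mathcal A^*}]$ is at least $1/2$ for large $\tau$ and $t\to\infty$. Thus

$$\liminf_tP_t(D-2)\ge e^{-Cu\tau},\qquad u\tau=D\sqrt{up_u/2}.$$

The allowed values of $D$ form an arithmetic progression, so monotonicity in $r$ completes the proof of Theorem 1. ∎

### *(b) Roughening transition*

Lässig and Kinzelbach identified the pair interaction with a shift of temperature. This identification survives as a pair of exact inequalities. Let $W_t(b)$ be the lattice partition function, normalized to mean one, and let $f_p(b)=\lim_tt^{-1}\log\mathbb EW_t(b)^p$. For $1<p\le2$,

$$2\,[f(b)-f(b+u)]\le g(u)\le\frac2p\,f_p\Big(b+\frac u{p-1}\Big)-2f(b). \tag{15}$$

The left inequality is the average of (12), whose derivation holds for any reference walk.

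For the right inequality, let $W^{(v)}$ be the normalized partition function in the potential $\beta\eta+\sqrt v\,\eta'$. A similar splitting of the noise is used in [9]. We have

$$W_t(b)^2\,\langle e^{uL}\rangle_0=\mathbb E'\big[(W^{(u)})^2\big].$$

The Ornstein–Uhlenbeck operator in $\eta'$ with correlation $\sqrt{p-1}$ maps $W^{(u/(p-1))}$ to $W^{(u)}$. By Nelson's hypercontractivity theorem [17], it is a contraction from $L^p$ to $L^2$. Hence

$$\mathbb E\Big[\big(W_t(b)^2\langle e^{uL}\rangle_0\big)^{p/2}\Big]\le\mathbb E\,W_t\Big(b+\frac u{p-1}\Big)^p ,$$

and Jensen's inequality gives (15).

We now use the following single-line results. Let $d\ge3$, $1<p<1+2/d$ and $b_c=\beta_c^2$. Then $f_p(b)=0$ for $b\le b_c$ [9, Sec. 1.4]. For small $\varepsilon>0$ [9, Theorem 2.9],

$$|f(b_c+\varepsilon)|\ge e^{-C|\log\varepsilon|^3/\varepsilon},\qquad f_p(b_c+\varepsilon)\le e^{-c(\varepsilon|\log\varepsilon|)^{-1/3}} .$$

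Finally, $f$ has a negative right derivative wherever $f<0$ [7, Proposition 3.1].

Inserted in (15), these results give (4). They also give $g(u)>0$ whenever $u>0$ and $b+u>b_c$, and $g(u)=0$ whenever $b+u/(p-1)\le b_c$. Letting $p\uparrow1+2/d$ yields the stated bounds on the threshold.

It remains to prove (5). The representation by $\eta'$ shows that the pair measure is a mixture of measures in which the two lines are independent and identically distributed. By Cauchy–Schwarz, no value of $X_j-X_j'$ is then more probable than zero. Also, convexity in $u$ and $L\ge0$ give $u\langle L\rangle_u\le\log\langle e^{2uL}\rangle_0$. Therefore

$$\limsup_t\,[1-P_t(r)]\le(2r+1)^d\,g(2u)/u .$$

With (4), this proves (5) and Theorem 2. ∎

The value $(d-2)/2$ used for the thermal exponent in [2] belongs to the transition of the second moment of $W_t$. That transition takes place strictly above the roughening temperature (see [9] and references therein).

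The question of $d_>$ now has a precise formulation in the pair problem. By Theorem 1, $u\,\xi_\perp^2\asymp1/p_u$. The bound state has the diffusive size $u^{-1/2}$ exactly when $\gamma$ vanishes on an interval $(0,p_0]$, as it does in the frozen phase on a tree [18]. An upper critical dimension would have to show itself in this small-$p$ behavior of a single line. The critical bound state does not single out $d=4$.
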